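\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremp}{Theorem 1$'$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\be}{\mathbf e}
\newcommand{\en}{\mathrm{en}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{Hochschild Cohomology of Morita Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40; Secondary 16S50, 16E45}

\begin{document}

\begin{abstract}
Let $E=\mat AMNB$ be the algebra of a Morita context over a commutative ring $k$.
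When $N=0$, a well known long exact sequence computes the Hochschild cohomology
of $E$ from $A$, $B$ and $M$. We prove that this sequence persists, for all
coefficients, exactly when the derived multiplication
$N\ot^L_AM\ot^L_BN\to N$ is an equivalence. For a $k$-projective algebra with two
arbitrary idempotents we find the first degree in which the sequence fails and
the obstruction in that degree. We also characterize the pairs of corner
algebras which have a Mayer--Vietoris sequence.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a commutative ring $k$ and write $\ot=\ot_k$. Algebras are unital,
$E^\en=E\ot E^\op$, and Hochschild (co)homology is defined by the bar resolution.
Let $E=\mat AMNB$ be the algebra of a Morita context, let $T=\mat AM0B\subseteq E$,
and for an $E$-bimodule $X$ put $X_{AB}=1_AX1_B$, and so on. For $N=0$,
J.~A.~Guccione and J.~J.~Guccione \cite[Theorem 1]{GG} obtained an exact sequence
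\begin{equation}\tag{$*$}
\begin{aligned}
0&\to\Ho^0(E,X)\to\Ho^0(A,X_{AA})\oplus\Ho^0(B,X_{BB})
   \to\Ext^0_{A\ot B^\op,k}(M,X_{AB})\\
 &\xrightarrow{\pi}\Ho^1(E,X)\to\Ho^1(A,X_{AA})\oplus\Ho^1(B,X_{BB})
   \to\Ext^1_{A\ot B^\op,k}(M,X_{AB})\to\cdots,
\end{aligned}
\end{equation}
in which $\Ext$ is relative to the $k$-split exact sequences.

We replace the hypothesis $N=0$ by one which is necessary as well as sufficient.
Let $W$ be the bar complex
\[
W_n=\bigoplus_{p+q=n}N\ot A^{\ot p}\ot M\ot B^{\ot q}\ot N .
\]
Its differential is the alternating sum of the products of adjacent entries,
omitting the products between $M$ and $N$. Multiplication in degree zero gives a
chain map $\mu\colon W\to N$. If $E$ is $k$-projective, $W$ represents
$N\ot_A^LM\ot_B^LN$. Our first result is the following.

\begin{theorem}\label{t1}
For any $k$ and any Morita context, the following are equivalent.
\begin{enumerate}
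\item The restriction $\Ho^*(E,X)\to\Ho^*(T,X)$ is bijective for every
$E$-bimodule $X$.
\item $\mu\colon W\to N$ is a homotopy equivalence of complexes of $k$-modules.
\end{enumerate}
They imply that there is an exact sequence $(*)$, natural in $X$. If $E$ is
$k$-projective, they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{2}
\item For every $X$ there is some exact sequence with the terms of $(*)$.
\item $\mu$ is a quasi-isomorphism.
\item $\Tor_n^E(E/E1_AE,\,E/E1_BE)=0$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

The next theorem measures the failure of $(*)$, and allows any number of corners,
which may overlap. Let $E$ be any algebra and $\be=(e_1,\dots,e_r)$ any sequence
of idempotents of $E$. No relation among them is assumed. Let $T=T(\be)$ be the
algebra of upper triangular $r\times r$ matrices with $(i,j)$ entry in $e_iEe_j$.
For an $E$-bimodule $X$, the matrices with $(i,j)$ entry in $e_iXe_j$ form a
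$T$-bimodule $X^\natural$, and restriction of cochains (Lemma~\ref{lK}) gives maps
\[
\rho^n\colon\Ho^n(E,X)\to\Ho^n(T,X^\natural).
\]
For $\be=(e,f)$ we read $(*)$ with $A=eEe$, $B=fEf$, $M=eEf$, $1_A=e$ and $1_B=f$.

For idempotents $e,f$ put
\[
d(e,f)=\inf\{n:\Tor^E_n(E/EeE,E/EfE)\ne0\}\in\{0,1,\dots,\infty\},
\]
and, if this is finite, let $\Theta(e,f)$ be the first nonzero $\Tor$ bimodule. Set
\begin{gather*}
d=\sum_{i=1}^{r-1}d(e_i,e_{i+1}),\qquad
\Theta=\Theta(e_1,e_2)\ot_E\cdots\ot_E\Theta(e_{r-1},e_r),\\
g=g(X)=\inf\{p:\Ext^p_{E^\en}(E/Ee_1E\ot E/Ee_rE,\,X)\neq0\}.
\end{gather*}
For $r=1$ we take $d=0$ and $\Theta=E/Ee_1E$.

\begin{theorem}\label{t2}
Assume that $E$ is $k$-projective, and let $s=d+g$.
\begin{enumerate}
\item $\rho^n$ is bijective for $n\le s-2$. If $s<\infty$, there is an exact sequence
\begin{multline*}
0\to\Ho^{s-1}(E,X)\xrightarrow{\rho}\Ho^{s-1}(T,X^\natural)
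\to\Ext^g_{E^\en}(\Theta,X)\\
\to\Ho^s(E,X)\xrightarrow{\rho}\Ho^s(T,X^\natural).
\end{multline*}
\item Let $r=2$. An exact sequence $(*)$ exists for every $X$ if and only if
$d=\infty$. If $d<\infty$, then $\rho^d$ is not injective for some $X$, and,
provided $d\ge1$, $\rho^{d-1}$ is not surjective for some $X$.
\end{enumerate}
\end{theorem}

For a Morita context and $\be=(1_A,1_B,1_A,\dots)$ we have $d\ge r-1$. So the
cohomology of \emph{every} $k$-projective Morita context agrees, in degrees at
most $r-3$, with that of an $r\times r$ triangular algebra with diagonal
$A,B,A,\dots$.

When the two corners overlap, one may ask whether the $\Ext$ term of $(*)$ can be
replaced by the cohomology of a common corner.

\begin{theorem}\label{t3}
Let $E$ be $k$-projective and let $e,f,c$ be idempotents with $c\in eEe\cap fEf$.
Put $A=eEe$, $B=fEf$, $C=cEc$ and $m=\min\{d(e,f),d(f,e)\}$. The restriction maps
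fit, for every $X$, in a Mayer--Vietoris exact sequence
\[
0\to\Ho^0(E,X)\to\Ho^0(A,eXe)\oplus\Ho^0(B,fXf)\to\Ho^0(C,cXc)\to\Ho^1(E,X)\to\cdots
\]
if and only if $EcE=EeE\cap EfE$ and $m=\infty$. If $EcE=EeE\cap EfE$ and
$m<\infty$, the part of the sequence ending at $\Ho^{m-2}(C,cXc)$ still exists and
is exact.
\end{theorem}

For $X=E$ one has $\Ho^*(T,E^\natural)=\Ho^*(T,T)$ (Lemma~\ref{lK}). If $r=2$, let
$\chi\colon\Ho^*(T,T)\to\Ext^*_{A\ot B^\op,k}(M,M)$ be restriction to $A$ followed
by $-\ot_AM$, and let $\pi$ be the map in the sequence $(*)$ of $T$.

\begin{theorem}\label{t4}
For any $k$, the map $\rho\colon\Ho^*(E,E)\to\Ho^*(T,T)$ preserves cup products and
Gerstenhaber brackets. If $r=2$, $u\in\Ext^m_{A\ot B^\op,k}(M,M)$,
$v\in\Ext^n_{A\ot B^\op,k}(M,M)$ and $z\in\Ho^n(T,T)$, then
\begin{gather*}
\pi(u)\pi(v)=0,\qquad z\,\pi(u)=(-1)^{mn}\pi(\chi(z)u),\\
[\pi(u),\pi(v)]=\pi\bigl(uv-(-1)^{mn}vu\bigr).
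\end{gather*}
In particular, these formulas hold in $\Ho^*(E,E)$ under the conditions of
Theorem~\ref{t1}.
\end{theorem}

Finally, let $\cE$ be a small dg category over a field, with full dg subcategories
$\cA$ and $\cB$. Let $\cT$ be obtained from the disjoint union of $\cA$ and $\cB$
by adding the morphisms of $\cE$ from objects of $\cB$ to objects of $\cA$.

\begin{theorem}\label{t5}
Restriction along $\cT\to\cE$ is bijective on Hochschild cohomology with
coefficients in every dg $\cE$-bimodule if and only if $V\ot^L_\cE U$ is acyclic
whenever $V$ is a right dg module acyclic on $\cA$ and $U$ is a left dg module
acyclic on $\cB$.
\end{theorem}

The sequence $(*)$ originates with Happel \cite{H}. It was extended to triangular
algebras in \cite{C,MP,GG,CMRS,GS}, to triangular dg categories in \cite{K} and to
semiorthogonal decompositions in \cite{Ku}. For a recent use of the version over a
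commutative ring see \cite{P}. Outside the triangular case, the sequences known to
us have other terms. Green and Solberg \cite{GS} (see \cite[Theorem 3]{He}) assume
that $\Tor^A_i(E1_A,1_AE)$ and $\Tor^B_i(E1_B,1_BE)$ vanish for $i>0$, and their
third term is an $\Ext$ over $E^\en$. Contexts with $MN=0=NM$ are treated in
\cite{CLMS}, and stratifying ideals and recollements in \cite{KN,Ha}.

For one idempotent, Buchweitz \cite{B} compared $\Ho^*(E,E)$ with $\Ho^*(eEe,eEe)$
by means of the grade of $E/EeE$. Our number $g$ is modelled on his, and the new
ingredient of Theorem~\ref{t2} is $d$. Sufficient conditions for Mayer--Vietoris
sequences were given in \cite{LV,BDS,L}. Rouquier's Mayer--Vietoris triangles for
properly intersecting subcategories \cite{R} are close in spirit to
Theorem~\ref{t3}. Theorem~\ref{t4} is a complement, much of which has precedents:
multiplicative comparison maps, including maps through triangular algebras, occur
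in \cite{K,BG,He}, and products in $(*)$ are studied in \cite{GMS,GS}. We include
it because it corrects a statement of \cite{GG} (Remark~\ref{rcor}).

The proofs rest on one observation. The cone which compares the bar resolutions of
$T$ and $E$ is a tensor product over $E$, with one factor for each idempotent. The
factors are the complexes underlying Drinfeld's dg quotients \cite{D}. The same
observation gives the version for homology.

\begin{theoremp}
Under condition \textup{(2)} of Theorem~\ref{t1} there is an exact sequence
\begin{multline*}
\cdots\to\Ho_1(E,X)\to\Tor_0^{A\ot B^\op,k}(X_{BA},M)\\
\to\Ho_0(A,X_{AA})\oplus\Ho_0(B,X_{BB})\to\Ho_0(E,X)\to0 .
\end{multline*}
In the setting of Theorem~\ref{t2}, the map $\Ho_n(T,X^\natural)\to\Ho_n(E,X)$ is
bijective for $n\le d-2$ and surjective for $n=d-1$.
\end{theoremp}

\begin{remark}
Let $E$ be a finite dimensional bound quiver algebra, with paths composed from left
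to right, and let $e,f$ be sums of vertex idempotents. By Lemma~\ref{lTor} and
induction on length, $d(e,f)$ is the least $n$ such that $\Tor_n^E(S_i,S_j)\ne0$
for simple modules at a vertex $i$ not in $e$ and a vertex $j$ not in $f$. If
$e+f=1$, then $d(e,f)\ge2$ forbids arrows from $f$ to $e$, so that $fEe=0$. For
complementary idempotents of such an algebra we thus get the converse of
\cite[Theorem 1]{GG}, and the new exact sequences come from overlapping corners.
Note that all our necessity statements concern all coefficients at once. For the
single bimodule $X=E$ we claim only sufficiency.
\end{remark}

\begin{remark}
Here is an example. Over a field, take the quiver with arrows
\[
\alpha\colon1\to3,\quad\alpha'\colon3\to1,\quad\beta\colon2\to3,\quad
\beta'\colon3\to2,\quad\gamma\colon2\to1,\quad\xi\colon3\to3,
\]
and let the relations be all paths of length two except $\alpha\beta'$ and
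$\xi\beta'$. Put $e=1-\varepsilon_1$ and $f=1-\varepsilon_2$, where the
$\varepsilon_i$ are the vertex idempotents. As for any quadratic monomial algebra,
$\Tor_n^E(S_i,S_j)$ has as a basis the paths of length $n$ from $i$ to $j$ all of
whose subpaths of length two are relations. Those starting at $1$ use only
$\alpha,\alpha',\xi$. Hence $d(e,f)=\infty$, and $(*)$ holds for all $X$.
Equivalently, the Morita equivalent algebra $\mat{eEe}{eEf}{fEe}{fEf}$ satisfies
the conditions of Theorem~\ref{t1}.

The quiver is strongly connected, so $E$ has no triangular decomposition. Neither
$EeE$ nor $EfE$ is stratifying, since $\Tor_2^E(S_i,S_i)\neq0$ for $i=1,2$. The
hypothesis of Green and Solberg fails, since the summands
$\varepsilon_1Ee\simeq\varepsilon_3A/\xi A$ of $Ee$ and $k\alpha'$ of $eE$ have
nonzero $\Tor_1^A$. Also $d(f,e)=1$, so the sequence of Theorem~\ref{t3} is not
available.
\end{remark}

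\begin{remark}\label{rcor}
According to \cite[Theorem 3(3)]{GG}, the image of $\pi$ annihilates all classes of
positive degree. This holds for one-point extensions \cite{GMS}, but not in general.
Let $k$ be a field, $A=B=k[x]/(x^2)$ and $M=A\oplus A$. Then $\Ext^*(M,M)$ is the
algebra of $2\times2$ matrices over $\Ho^*(A,A)$, and the cohomology of each corner
maps isomorphically onto the scalar matrices. So these form $\ker\pi$, and any
$0\neq t\in\Ho^1(A,A)$ equals $\chi(z)$ for some $z$. If $u$ is an off-diagonal
matrix unit, then $z\pi(u)=\pi(tu)\ne0$.

Likewise, Theorem~\ref{t3} shows that the coefficients must be restricted in the
third configuration of the arXiv version of \cite{BDS}. Indeed, the quiver
$\bullet\to\bullet\to\bullet$ with radical square zero, covered by its two arrows,
has $m=2$.
\end{remark}

\section*{Proof of the results}

Write $E_{ij}=e_iEe_j$. Define a complex of $E$-bimodules $D(\be)$ by $D(\be)_0=E$ and
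\[
D(\be)_n=\bigoplus_{i_1\le\dots\le i_n}
Ee_{i_1}\ot E_{i_1i_2}\ot\dots\ot E_{i_{n-1}i_n}\ot e_{i_n}E\qquad(n\ge1).
\]
We write an elementary tensor as a word $x_0h_{i_1}x_1\cdots h_{i_n}x_n$, where the
symbols $h_i$ have degree one. The differential $\partial$ is given by
$\partial h_i=e_i$ and the Leibniz rule. It is thus the alternating sum of the
products of adjacent entries.

Let $P(\be)$ be the complex with $P(\be)_n=D(\be)_{n+1}$ for $n\geq0$. Then $D(\be)$
is isomorphic to the cone of the augmentation $P(\be)\to E$. For the single
idempotent $1$, $P(1)$ is the bar resolution of $E$. Each $P(\be)_n$ is a direct
summand of a bimodule $E\ot V\ot E$. So it is relatively projective, and it is
projective if $E$ is $k$-projective. Forgetting the indices gives a chain map
$\iota\colon P(\be)\to P(1)$. Let $K$ be its cone, and put
\[
\Delta^n(X)=\Ho^n\Hom_{E^\en}(K,X).
\]

\begin{lemma}\label{lD}
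\begin{enumerate}
\item Concatenation of words is an isomorphism of complexes
$D(e_1)\ot_E\cdots\ot_ED(e_r)\simeq D(\be)$.
\item $e_1D(\be)$ and $D(\be)e_r$ are $k$-contractible, and $\Ho_0(D(e))=E/EeE$.
\item If $U$ is a nonnegative complex of left $E$-modules and $eU$ is
$k$-contractible, then the inclusion $U\to D(e)\ot_EU$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nondecreasing sequence of indices is uniquely a block of $1$'s, followed by a
block of $2$'s, and so on, where blocks may be empty. Since
$e_iE\ot_EEe_j=E_{ij}$, concatenation is bijective. It is a chain map by the
Leibniz rule.

(2) Contractions are given by $w\mapsto e_1h_1w$ and
$w\mapsto(-1)^{\deg w}wh_re_r$. The last assertion is clear.

(3) The cokernel is the total complex of a first quadrant double complex whose rows
$Ee\ot(eEe)^{\ot(n-1)}\ot eU$, $n\ge1$, are contractible.
\end{proof}

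\begin{lemma}\label{lK}
\begin{enumerate}
\item $\Hom_{E^\en}(P(\be),X)$ computes $\Ho^*(T,X^\natural)$, and for $X=E$ it also
computes $\Ho^*(T,T)$. The map $\rho$ induced by $\iota$ lies in an exact sequence
\[
\cdots\to\Delta^n(X)\to\Ho^n(E,X)\xrightarrow{\rho}\Ho^n(T,X^\natural)
\to\Delta^{n+1}(X)\to\cdots.
\]
\item There is a map of bimodule complexes $K\to D(\be)$ which is a homotopy
equivalence over $k$.
\item $\rho$ is bijective for every $X$ if and only if $D(\be)$ is $k$-contractible.
In this case $K$ is contractible over $E^\en$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\[
\Hom_{E^\en}(P(\be)_n,X)=\prod_{i_0\le\dots\le i_n}
\Hom_k(E_{i_0i_1}\ot\dots\ot E_{i_{n-1}i_n},\,e_{i_0}Xe_{i_n}).
\]
This is the Hochschild complex of $T$ with coefficients in $X^\natural$, relative to
the diagonal subalgebra $k^r$. It computes $\Ho^*(T,X^\natural)$ because $k^r$ is
separable. It involves only the upper triangular part of $X^\natural$, which is $T$
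when $X=E$. The exact sequence is that of the cone. Explicitly,
\[
(\rho\varphi)(x_1\ot\dots\ot x_n)=e_{i_0}\varphi(x_1\ot\dots\ot x_n)e_{i_n},
\]
so for $\be=(1_A,1_B)$ we recover the usual restriction to $T\subseteq E$.

(2) The augmentation $P(1)\to E$ is a homotopy equivalence over $k$. Hence so is the
induced map from $K$ to the cone of $P(\be)\to E$.

(3) If $D(\be)$ is $k$-contractible, then $K$ is a relative projective resolution of
$0$. So it is contractible over $E^\en$, and $\Delta^*=0$. Conversely, suppose that
$\Delta^*(X)=0$ for all $X$. The projection $K_n\to K_n/\partial K_{n+1}$ is a
cocycle, hence a coboundary. This says that the map
$K_n/\partial K_{n+1}\to K_{n-1}$ induced by $\partial$ is a split monomorphism.
Since this holds for all $n$, the complex $K$ is split exact. By (2), $D(\be)$ is
$k$-contractible.
\end{proof}

The next lemma is \cite[Theorem 1]{GG} applied to $T$. We recall the argument
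because we shall use its notation.

\begin{lemma}\label{lT}
For $\be=(e,f)$ there is a natural exact sequence $(*)$ with $\Ho^*(T,X^\natural)$
in place of $\Ho^*(E,X)$.
\end{lemma}

\begin{proof}
Let $R_n=\bigoplus_{p+q=n}A\ot A^{\ot p}\ot M\ot B^{\ot q}\ot B$. Its differential is
the alternating sum of adjacent products, omitting the products of $M$ with the two
outer factors. Up to signs, $R$ is obtained by tensoring $M$ with the bar resolutions
of $A$ and $B$. So it is a relative projective resolution of $M$ over $A\ot B^\op$.
The subcomplex $P(e)\oplus P(f)$ of $P(e,f)$ is degreewise a direct summand, and the
quotient in degree $n+1$ is $Ee\ot_AR_n\ot_BfE$. Now apply $\Hom_{E^\en}(-,X)$.
\end{proof}

\begin{lemma}\label{lTor}
Let $E$ be $k$-projective.
\begin{enumerate}
\item Let $V$ be a right module with $Ve=0$ and $U$ a left module with $fU=0$. Then
$\Tor_n^E(V,U)=0$ for $n<d(e,f)$.
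\item $\Ho_n(D(\be))=0$ for $n<d$. If $d<\infty$, then $\Ho_d(D(\be))\simeq\Theta$ as
bimodules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $t=d(e,f)$ and choose an exact sequence $0\to V'\to F\to V\to0$ with $F$ free
over $E/EeE$. For $n<t$, the group $\Tor_n^E(V,E/EfE)$ embeds in
$\Tor^E_{n-1}(V',E/EfE)$, so it vanishes by induction on $n$. The same argument in
the second variable proves (1). If $t<\infty$, it also follows that
$\Tor_t^E(-,E/EfE)$ is right exact on $E/EeE$-modules. It preserves direct sums, so
there is a natural isomorphism $\Tor_t^E(V,E/EfE)\simeq V\ot_E\Theta(e,f)$.

(2) The terms of $D(f)$ are projective left $E$-modules. Hence there is a spectral
sequence
\[
\Tor_p^E(V,\Ho_q(D(f)))\Rightarrow\Ho_{p+q}(V\ot_ED(f)).
\]
By Lemma~\ref{lD}(2) and part (1), its columns with $p<t$ vanish. Therefore
\begin{equation}\label{e1}
\Ho_p(V\ot_ED(f))=0\quad(p<t),\qquad \Ho_t(V\ot_ED(f))\simeq V\ot_E\Theta(e,f),
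\end{equation}
naturally in $V$.

We now use induction on $r$, the case $r=1$ being Lemma~\ref{lD}(2). Let
$D'=D(e_1,\dots,e_{r-1})$, with invariants $d'$ and $\Theta'$, and take
$(e,f)=(e_{r-1},e_r)$. By Lemma~\ref{lD}(1) there is a spectral sequence of bimodules
\[
\Ho_p\bigl(\Ho_q(D')\ot_ED(f)\bigr)\Rightarrow\Ho_{p+q}(D(\be)).
\]
Lemma~\ref{lD}(2) gives $\Ho_q(D')e=0$, so \eqref{e1} applies. The terms with $p<t$
or $q<d'$ vanish, and the corner term is $\Theta'\ot_E\Theta(e,f)=\Theta$.
\end{proof}

If $E$ is $k$-projective, then $K$ consists of projective bimodules, and
Lemma~\ref{lK}(2) gives a first quadrant spectral sequence
\begin{equation}\label{e2}
\Ext^p_{E^\en}(\Ho_q(D(\be)),X)\Rightarrow\Delta^{p+q}(X).
\end{equation}

\begin{lemma}\label{lpair}
Let $E$ be $k$-projective and $\be=(e,f)$. Then $D(e,f)$ is $k$-contractible if and
only if $d=\infty$, and this holds if and only if an exact sequence $(*)$ exists for
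every $X$. If $d<\infty$, then $\Ho^*(T,\Theta^\natural)=0$ and $\Ho^d(E,\Theta)\neq0$.
\end{lemma}

\begin{proof}
The complex $D(e,f)$ is nonnegative and consists of projective $k$-modules, so it is
$k$-contractible exactly when it is acyclic. By Lemma~\ref{lTor} this means that
$d=\infty$. In this case Lemmas~\ref{lK} and~\ref{lT} give $(*)$.

Let $d<\infty$ and $X=\Theta\ne0$. Since $eX=0=Xf$, the modules $X_{AA}$, $X_{AB}$
and $X_{BB}$ are zero. Hence $\Ho^*(T,X^\natural)=0$, and an exact sequence $(*)$
would force $\Ho^*(E,X)=0$. But Lemma~\ref{lK}(1), Lemma~\ref{lTor} and \eqref{e2} give
\[
\Ho^d(E,X)\simeq\Delta^d(X)\simeq\Hom_{E^\en}(\Theta,\Theta)\ne0.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{t1}}
Put $e=1_A$, $f=1_B$ and $D=D(e,f)$. By Lemma~\ref{lK}(3), condition (1) says that
$D$ is $k$-contractible. Over $k$ we have $D=eD\oplus fDf\oplus fDe$, and the first
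two summands are contractible by Lemma~\ref{lD}(2). By the same lemma the subcomplex
$fD(e)e$ of $fDe$ is contractible, and it is degreewise a direct summand. So $D$ is
homotopy equivalent to $F=fDe/fD(e)e$, which is spanned by the words containing $h_2$.

The words in $F$ which do not contain $h_1$ form the subcomplex $fP(f)e$, shifted by
one. Since $fEe=N$, the words with $p+1$ symbols $h_1$ and $q+1$ symbols $h_2$ span
$N\ot A^{\ot p}\ot M\ot B^{\ot q}\ot N$. So the quotient is $W$, shifted by two.
Thus, up to a shift and signs, $F$ is the cone of a chain map $\nu\colon W\to fP(f)e$.
This map vanishes on the summands with $p>0$, and
\[
\nu(x\ot y\ot b_1\ot\dots\ot b_q\ot x')=(-1)^q\,xy\ot b_1\ot\dots\ot b_q\ot x'
\]
for $x,x'\in N$ and $y\in M$. The augmentation $fP(f)e\to N$ is a homotopy
equivalence, because its cone $fD(f)e$ is contractible. Its composite with $\nu$ is
$\mu$. Hence $D$ is $k$-contractible if and only if $\mu$ is a homotopy equivalence.
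This proves that (1) and (2) are equivalent, and Lemma~\ref{lT} then yields $(*)$.

If $E$ is $k$-projective, so are $N$ and the terms of $W$, whence (2) is equivalent
to (4). Conditions (1), (3) and (5) are equivalent by Lemma~\ref{lpair}.\qed

\subsection*{Proof of Theorem \ref{t2}}
(1) Let $Y$ be a bimodule with $e_1Y=0=Ye_r$. There is an exact sequence
$0\to Y'\to F\to Y\to0$ in which $F$ is a direct sum of copies of
$E/Ee_1E\ot E/Ee_rE$, and again $e_1Y'=0=Y'e_r$. For $p<g$, the group
$\Ext^p_{E^\en}(Y,X)$ is a quotient of $\Ext^{p-1}_{E^\en}(Y',X)$, so it vanishes by
induction on $p$. By Lemma~\ref{lD}(2) this applies to every $Y=\Ho_q(D(\be))$.
Together with Lemma~\ref{lTor}, it shows that the terms of \eqref{e2} with $p<g$ or
$q<d$ are zero. Hence $\Delta^n(X)=0$ for $n<s$, and
$\Delta^s(X)\simeq\Ext^g_{E^\en}(\Theta,X)$. Now use Lemma~\ref{lK}(1).

(2) Lemma~\ref{lpair} gives everything except the assertion on $\rho^{d-1}$. Embed
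$\Theta$ in an injective $E^\en$-module $X$. Then $\Ho^d(E,X)=0$, because $d\ge1$.
So the cokernel of $\rho^{d-1}$ is
$\Delta^d(X)\simeq\Hom_{E^\en}(\Theta,X)\neq0$.\qed

\subsection*{Proof of Theorem \ref{t3}}
Write $I=EeE$ and $J=EfE$, and suppose first that the sequence is exact for all $X$.
If $eX=0=Xf$, then $eXe$, $fXf$ and $cXc$ vanish, so $\Ho^*(E,X)=0$. By
Lemma~\ref{lpair}, $d(e,f)=\infty$. By symmetry, $d(f,e)=\infty$. Now take $X=E/EcE$.
Since $cXc=0$, the element $(e,0)$ of $\Ho^0(A,eXe)\oplus\Ho^0(B,fXf)$ comes from a
central element $z$ of $E/EcE$ with $ze=e$ and $zf=0$. Multiplication by $z$ is the
identity on $I/EcE$ and zero on $J/EcE$. Hence $I\cap J=EcE$.

For the remaining assertions assume that $I\cap J=EcE$. The inclusions of corners
give chain maps
\begin{equation}\label{e3}
D(c)\xrightarrow{\ \lambda\ }D(e)\oplus D(f)\longrightarrow D(1),
\end{equation}
whose composite is zero once we put a minus sign in the second component of
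$\lambda$. Let $Z$ be the cone of $\lambda$. We claim that $\Ho_n(Z)=0$ for $n<m$.

The complex $cD(e)$ is a direct summand of $eD(e)$, so it is $k$-contractible. By
Lemma~\ref{lD}(3), the inclusions of $D(e)$ in $D(c)\ot_ED(e)$ and in
$D(e)\ot_ED(e)$ are quasi-isomorphisms. Hence so is
$D(c)\ot_ED(e)\to D(e)\ot_ED(e)$, and therefore $Z\ot_ED(e)$ is quasi-isomorphic to
$D(f)\ot_ED(e)=D(f,e)$. In the same way, $Z\ot_ED(f)$ is quasi-isomorphic to $D(e,f)$.

Suppose that $V=\Ho_n(Z)$ is the lowest nonzero homology of $Z$ and that $n<m$. By
Lemma~\ref{lTor},
\[
V/VI\simeq\Ho_n(Z\ot_ED(e))=0,\qquad V/VJ\simeq\Ho_n(Z\ot_ED(f))=0 .
\]
So $V=VIJ\subseteq V(I\cap J)=VcE$. But $D(c)c$, $D(e)c$ and $D(f)c$ are
contractible, so $Vc=0$. This contradiction proves the claim.

Let $G$ be the cone of $P(c)\to P(e)\oplus P(f)$, and let $Y$ be the cone of
$G\to P(1)$. The total complex of \eqref{e3} has two acyclic subcomplexes, namely
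$D(1)$ and the part $E\to E\oplus E\to E$ formed by the words without symbols. The
corresponding quotients are $Z$ and $Y$, both shifted by one. Thus $Y$ is a
nonnegative complex of projective bimodules with no homology below degree $m$, and so
$\Ho^n\Hom_{E^\en}(Y,X)=0$ for $n<m$. It follows that
$\Ho^n(E,X)\to\Ho^n\Hom_{E^\en}(G,X)$ is bijective for $n\le m-2$. Substituting this
in the long exact sequence of the cone $G$ finishes the proof.\qed

\subsection*{Proof of Theorem \ref{t4}}
Put $e_0=1$ and define $P'$ like $P(e_0,\dots,e_r)$, but allowing all sequences of
indices. The contraction $w\mapsto e_0h_0w$ shows that $P'$ is a relative projective
resolution of $E$. So the inclusion $P(1)=P(e_0)\to P'$ is a homotopy equivalence,
and forgetting the indices is a homotopy inverse. Therefore $\rho$ is induced by the
restrictions
\[
\Hom_{E^\en}(P(1),E)\xleftarrow{\ \sim\ }\Hom_{E^\en}(P',E)
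\longrightarrow\Hom_{E^\en}(P(\be),E).
\]
The middle term is the Hochschild complex of the $k$-category with objects
$0,\dots,r$ and morphism modules $E_{ij}$. Both restrictions commute with the cup
product and with the insertion of one cochain in another. This proves the first
assertion.

Let $r=2$. By the proof of Lemma~\ref{lT}, $\pi$ regards a cocycle $u\colon R_m\to M$
as an $(m+1)$-cochain of $T$ which vanishes unless one of its arguments lies in $M$.
Since $M^2=0$ in $T$, we get $\pi(u)\pi(v)=0$.

For a cocycle $v\colon R_n\to M$ define $\tilde v\colon R_{*+n}\to R_*$ by
\[
\tilde v(a\ot x_1\ot\dots\ot x_l\ot b)=\sum_i(-1)^{(i-1)n}\,
a\ot x_1\ot\dots\ot v(x_i,\dots,x_{i+n})\ot\dots\ot x_l\ot b,
\]
the sum running over the blocks $x_i,\dots,x_{i+n}$ which contain the entry from $M$.
In $\partial\tilde v-(-1)^n\tilde v\partial$, the terms in which the multiplication
takes place away from the block cancel in pairs. The other terms add up to insertions
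of $v\partial=0$. So $\tilde v$ is a chain map of degree $n$ lifting $v$, and
$u\tilde v$ represents the Yoneda product $uv$. On the other hand, $u\tilde v$ is by
definition Gerstenhaber's circle product $u\circ v$. This gives the formula for the
bracket.

Finally, $\chi(z)$ is represented by the cocycle
$(a_1,\dots,a_n,y)\mapsto z(a_1,\dots,a_n)y$, where $y\in M$, extended by zero to the
other summands of $R_n$. In $\chi(z)\circ u$ only the insertion in the last place
survives. Hence $\chi(z)\circ u=(-1)^{mn}z\smile u$.\qed

\subsection*{Proof of Theorem \ref{t5}}
Regard $\cE$ as a dg algebra with orthogonal idempotents $1_x$, where
$1_x\cE1_y=\cE(y,x)$. Replace $h_1$ by symbols $h_{1,x}$ ($x\in\cA$) and $h_2$ by
symbols $h_{2,x}$ ($x\in\cB$), with $\partial h_{i,x}=1_x$. The Leibniz rule defines
dg bimodules $D(\cA)$, $D(\cB)$, $P(\cA,\cB)$ and
$D(\cA,\cB)=D(\cA)\ot_\cE D(\cB)$, as before. Since $k$ is a field, the filtration by
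the number of symbols shows that the bimodule $P(\cA,\cB)$ and the modules
$1_xD(\cA)$ and $D(\cB)1_y$ are homotopically projective. The restriction is induced
by the map $\iota$ from $P(\cA,\cB)$ to the bar resolution of $\cE$. By Yoneda's lemma
in the derived category of bimodules, it is bijective for all coefficients if and only
if $\iota$ is a quasi-isomorphism, that is, if and only if $D(\cA,\cB)$ is acyclic.

The contractions of Lemma~\ref{lD}(2) show that $V=1_xD(\cA)$ is acyclic on $\cA$ and
that $U=D(\cB)1_y$ is acyclic on $\cB$, for all objects $x,y$. So the condition in the
statement implies that $D(\cA,\cB)$ is acyclic.

Conversely, let $D(\cA,\cB)$ be acyclic and let $V,U$ be as in the statement. We may
take them homotopically projective. As in Lemma~\ref{lD}(3), the same filtration shows
that $V\to V\ot_\cE D(\cA)$ and $U\to D(\cB)\ot_\cE U$ are quasi-isomorphisms of
homotopically projective modules. Hence $V\ot_\cE U$ is homotopy equivalent to
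$V\ot_\cE D(\cA,\cB)\ot_\cE U$, which is acyclic.\qed

\subsection*{Proof of Theorem 1$'$}
The complex $X\ot_{E^\en}P(\be)$ is the Hochschild chain complex of $T$ relative to
$k^r$, with coefficients in $X^\natural$. The cone of its map to $X\ot_{E^\en}P(1)$ is
$X\ot_{E^\en}K$. Under condition (2) of Theorem~\ref{t1}, $K$ is contractible, so
$\Ho_*(T,X)\simeq\Ho_*(E,X)$. The sequence then results from applying
$X\ot_{E^\en}-$ to the pair of complexes in the proof of Lemma~\ref{lT}. In the
setting of Theorem~\ref{t2}, $K$ is a nonnegative complex of projective bimodules with
no homology below degree $d$. So $X\ot_{E^\en}K$ has no homology below degree $d$
either.\qed

\begin{thebibliography}{CMRS}

\bibitem[BG]{BG} B. Bendiffalah and D. Guin, \emph{Idempotent et cohomologie de
Hochschild}, C. R. Math. Acad. Sci. Paris 342 (2006), 371--376.

\bibitem[B]{B} R.-O. Buchweitz, \emph{Morita contexts, idempotents, and Hochschild
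cohomology, with applications to invariant rings}, arXiv:math/0301347.

\bibitem[BDS]{BDS} J. C. Bustamante, J. Dionne and D. Smith, \emph{(Co)homology
theories for oriented algebras}, arXiv:math/0607141.

\bibitem[C]{C} C. Cibils, \emph{Tensor Hochschild homology and cohomology}, Lecture
Notes in Pure and Appl. Math. 210, Dekker, 2000.

\bibitem[CLMS]{CLMS} C. Cibils, M. Lanzilotta, E. N. Marcos and A. Solotar,
\emph{Hochschild cohomology of algebras arising from categories and from bounded
quivers}, arXiv:1708.00203.

\bibitem[CMRS]{CMRS} C. Cibils, E. Marcos, M. J. Redondo and A. Solotar,
\emph{Cohomology of split algebras and of trivial extensions}, arXiv:math/0102194.

\bibitem[D]{D} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272
(2004), 643--691.

\bibitem[GMS]{GMS} E. L. Green, E. N. Marcos and N. Snashall, \emph{The Hochschild
cohomology ring of a one point extension}, Comm. Algebra 31 (2003), 357--379.

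\bibitem[GS]{GS} E. L. Green and \O. Solberg, \emph{Hochschild cohomology rings and
triangular rings}, in: Representations of Algebras, Beijing Normal Univ. Press, 2002.

\bibitem[GG]{GG} J. A. Guccione and J. J. Guccione, \emph{Hochschild cohomology of
triangular matrix algebras}, arXiv:math/0104068.

\bibitem[Ha]{Ha} Y. Han, \emph{Recollements and Hochschild theory}, arXiv:1101.5697.

\bibitem[H]{H} D. Happel, \emph{Hochschild cohomology of finite-dimensional algebras},
Lecture Notes in Math. 1404, Springer, 1989, 108--126.

\bibitem[He]{He} R. Hermann, \emph{Homological epimorphisms, recollements and
Hochschild cohomology, with a conjecture by Snashall--Solberg in view},
arXiv:1411.0836.

\bibitem[K]{K} B. Keller, \emph{Derived invariance of higher structures on the
Hochschild complex}, preprint, 2003.

\bibitem[KN]{KN} S. Koenig and H. Nagase, \emph{Hochschild cohomology and stratifying
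ideals}, J. Pure Appl. Algebra 213 (2009), 886--891.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Hochschild homology and semiorthogonal
decompositions}, arXiv:0904.4330.

\bibitem[L]{L} W. Lowen, \emph{Hochschild cohomology with support}, arXiv:1304.7466.

\bibitem[LV]{LV} W. Lowen and M. Van den Bergh, \emph{Hochschild cohomology of abelian
categories and ringed spaces}, arXiv:math/0405227.

\bibitem[MP]{MP} S. Michelena and M. I. Platzeck, \emph{Hochschild cohomology of
triangular matrix algebras}, J. Algebra 233 (2000), 502--525.

\bibitem[P]{P} S. Pan, \emph{Hochschild operations and other invariants of stable
equivalences of Morita type}, arXiv:2611.32253.

\bibitem[R]{R} R. Rouquier, \emph{Dimensions of triangulated categories},
J. K-Theory 1 (2008), 193--256.

\end{thebibliography}
\end{document}
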